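\documentclass[10pt]{amsart}
\usepackage{amssymb}
\title{Existence and Uniqueness of Rigid Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{commutative rings, DG algebras, derived categories, rigid complexes.}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{conv}[equation]{Convention}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Dbf}{\mathsf{D}^{\mathrm{b}}_{\mathrm{f}}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\RHom}{\opn{RHom}}
\newcommand{\Hom}{\opn{Hom}}
\newcommand{\Ext}{\opn{Ext}}
\newcommand{\Tor}{\opn{Tor}}
\newcommand{\Sq}{\opn{Sq}}
\newcommand{\Spec}{\opn{Spec}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\lo}{\otimes^{\mathrm{L}}}
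\newcommand{\rt}{\otimes^{!}}
\newcommand{\Kos}{\mathbf{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\iso}{\xrightarrow{\simeq}}

\begin{document}

\begin{abstract}
Let $A$ be any commutative ring, and let $B$ be a noetherian $A$-algebra with connected spectrum. We prove that $B$ has at most one nonzero rigid complex relative to $A$, up to a unique rigid isomorphism, and that such a complex is semidualizing. No further hypothesis is needed.

For noetherian $A$ we show that the existence of a nonzero rigid complex forces $B$ to have finite flat dimension, and forces all local rings of $B$ to be essentially of finite type over $A$. This gives a necessary and sufficient condition for existence when $B$ is local or essentially of finite type, and for every noetherian $B$ when $A$ is excellent of finite Krull dimension.
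\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Van den Bergh \cite{VdB} introduced rigidity in order to single out one dualizing complex over an algebra over a field. Yekutieli and Zhang \cite{YZ1} carried the notion to commutative algebras over an arbitrary base ring. Their definition applies to every noetherian algebra, whereas the known classification results concern algebras essentially of finite type. Here we study rigid complexes in the full generality of the definition. All rings are commutative.

Let $A$ be a ring and $B$ a noetherian $A$-algebra. Choose a K-flat DG algebra resolution $\tilde B \to B$ over $A$. The square of $M \in \D(B)$ is
\[ \Sq_{B/A} M := \RHom_{\tilde B \otimes_A \tilde B}(B, M \lo_A M) \in \D(B) . \]
Complete proofs that this does not depend on $\tilde B$ are in \cite{AILN} and \cite{Ye}. A \emph{rigid complex} over $B$ relative to $A$ is a pair $(M,\rho)$, where $M \in \Dbf(B)$ has finite flat dimension over $A$, and $\rho : M \iso \Sq_{B/A} M$. A morphism $\phi : M \to M'$ between rigid complexes is \emph{rigid} if $\rho' \circ \phi = \Sq_{B/A}(\phi) \circ \rho$.

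Let us recall what is known. By \cite[Theorem 0.2]{YZ1}, a rigid complex has no nontrivial rigid automorphism, provided that $B \to \Hom_{\D(B)}(M,M)$ is bijective. If $A$ is regular of finite Krull dimension, and $B$ is essentially of finite type with connected nonempty spectrum, then there is exactly one nonzero rigid complex; see \cite[Theorems 0.5 and 0.6]{YZ1}, \cite{YZ2}, and the corrected account in \cite{OSY}.

The strongest results we know are those of Avramov, Iyengar, Lipman and Nayak. Together, \cite[Theorem 1]{AILN} and \cite[Theorem 1]{AIL} give existence and uniqueness when $A$ is noetherian and $B$ is essentially of finite type and of finite flat dimension over $A$. The rigid complex is then the relative dualizing complex $D_{B/A}$. If $A$ is Gorenstein of finite Krull dimension, an essentially finite type algebra has a rigid dualizing complex only if it has finite flat dimension \cite[Theorem 8.5.6]{AIL}. Shaul \cite{Sh} extended the theory over such a base to DG rings.

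Our first result says that uniqueness holds unconditionally.

\begin{thm} \label{thm0.1}
Let $A$ be any ring, and let $B$ be any noetherian $A$-algebra with connected spectrum. If $(M,\rho)$ is a nonzero rigid complex over $B$ relative to $A$, then $B \to \RHom_B(M,M)$ is an isomorphism. Between any two nonzero rigid complexes there is exactly one nonzero rigid morphism, and it is an isomorphism.
\end{thm}

This is contained in Theorem \ref{thm:unique}. In particular the hypothesis on endomorphisms in \cite[Theorem 0.2]{YZ1} is superfluous (Corollary \ref{cor:unique}).

Next we turn to existence. The finiteness conditions that are assumed in the papers above are in fact consequences of rigidity.

\begin{thm} \label{thm0.2}
Let $A \to B$ be a homomorphism of noetherian rings, with $\Spec B$ connected and nonempty.
\begin{enumerate}
\item Suppose $(M,\rho)$ is a nonzero rigid complex over $B$ relative to $A$. Then $B$ has finite flat dimension over $A$. For every prime $\q$ of $B$, the ring $B_\q$ is essentially of finite type over $A$, and $M_\q \cong D_{B_\q/A}$.
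\item Assume $B$ is local, or essentially of finite type over $A$. Then a nonzero rigid complex exists if and only if $B$ is essentially of finite type and of finite flat dimension over $A$.
\end{enumerate}
\end{thm}

Part (1) is in Theorem \ref{thm:local}, and part (2) follows from it and Proposition \ref{prop:exist}. For instance, $k[[t]]$ has no nonzero rigid complex relative to the field $k$, and $\mathbb{Z}_p$ has none relative to $\mathbb{Z}$, although both rings have dualizing complexes. So a theory for such rings has to modify the squaring operation. Bhatt, Blickle, Schwede and Tucker \cite{BBST} do this for $F$-finite rings, by completing along the diagonal.

A ring that is not local can have a nonzero rigid complex without being essentially of finite type (Example \ref{exa:dedekind}). The right global condition involves \emph{flat epimorphisms}, namely flat homomorphisms $C \to B$ such that $B \otimes_C B \to B$ is bijective. Localizations are the basic examples.

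\begin{thm} \label{thm0.3}
Let $A$ be an excellent ring of finite Krull dimension, and let $B$ be any noetherian $A$-algebra with connected nonempty spectrum. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a nonzero rigid complex over $B$ relative to $A$.
\item[(ii)] $B$ has finite flat dimension over $A$, and there is a flat epimorphism of $A$-algebras $C \to B$ with $C$ finitely generated.
\end{enumerate}
\end{thm}

This is a combination of Proposition \ref{prop:exist} and Theorem \ref{thm:global}. The implication (ii) $\Rightarrow$ (i) holds for every noetherian $A$. We do not know whether the converse does, outside the cases covered by Theorems \ref{thm0.2} and \ref{thm0.3}.

The idea that a rigid dualizing complex is the unit of a product $\rt$ appears in \cite{Sh} and \cite{BBST}. In our setting $B \lo_A B$ need not be noetherian, and no dualizing complex is given. What we can show directly, by counting Bass numbers, is that $M \rt k \cong k$ for the residue fields $k$ at maximal ideals. An argument of Eckmann--Hilton type then computes $\RHom_B(M,M)$. The isomorphism $M \rt B \cong B$, which follows, produces an idempotent that splits off the diagonal, and this is the source of finiteness. Residue field extensions need a separate argument (Theorem \ref{thm:fields}). Theorem \ref{thm0.2} is akin to Ferrand's theorem \cite{Fe} that a local homomorphism of noetherian local rings is essentially of finite type if its tensor square is noetherian; we do not use that result.

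\tableofcontents

\section{The Rectangle Operation}

This section collects formal properties of the two-variable version of the squaring operation.

\begin{conv}
DG algebras are non-positive and super-commutative, as in \cite[Section 1]{YZ1}. The derived category of a DG algebra $R$ is $\D(R)$, and the decorations $+$, $-$, b, $\leq j$, $\geq j$ and f refer to cohomology. A derived tensor product of algebras is formed with K-flat DG algebra resolutions, chosen compatibly with the homomorphisms at hand. We identify the derived categories of quasi-isomorphic DG algebras.
\end{conv}

For a homomorphism $R \to S$, the word \emph{adjunction} refers to the isomorphisms
\[ \RHom_R(X,Y) \cong \RHom_S \bigl( X, \RHom_R(S,Y) \bigr) \qquad (X \in \D(S),\ Y \in \D(R)) , \]
\[ \RHom_R(X,Y) \cong \RHom_S(S \lo_R X, Y) \qquad (X \in \D(R),\ Y \in \D(S)) . \]
A complex $Z \in \D^{\mathrm b}(A)$ has finite flat dimension if there is an integer $c$ with $Z \lo_A \D^{\geq j}(A) \subset \D^{\geq j-c}(A)$ for all $j$. We call a DG algebra $R$ \emph{noetherian} if $\H^0 R$ is noetherian and each $\H^i R$ is a finitely generated module over it. The next lemma is standard; cf.\ \cite[Proposition 1.12]{YZ1}.

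\begin{lem} \label{lem:eval}
Let $S \to R$ be a homomorphism of DG algebras, where $\H S = \H^0 S$ and $R$ is noetherian. Let $X \in \D^-_{\mathrm f}(R)$ and $Y \in \D^+(R)$, and let $Z \in \D^{\mathrm b}(S)$ have finite flat dimension. Then the evaluation morphism
\[ \RHom_R(X,Y) \lo_S Z \to \RHom_R(X, Y \lo_S Z) \]
is an isomorphism. If $Y \in \D^+_{\mathrm f}(R)$ then $\RHom_R(X,Y) \in \D^+_{\mathrm f}(R)$.
\end{lem}

\begin{proof}
Both assertions hold when $X$ is semi-free with a finite basis. In general, for every $j$ there is a triangle $X' \to X \to X''$ with $X'$ of this kind and $X'' \in \D^{\leq -j}(R)$. In any given degree, $X''$ contributes nothing once $j$ is large.
\end{proof}

Let $A \to B$ be a ring homomorphism, and put $E := \tilde B \otimes_A \tilde B$. The \emph{rectangle} of $M, N \in \D(B)$ is
\[ M \rt_{B/A} N := \RHom_E(B, M \lo_A N) \in \D(B) . \]
It is independent of the resolution \cite[Theorem 3.2]{AILN}, \cite{Ye}. The subscript $B/A$ is usually omitted. We have $\Sq_{B/A} M = M \rt M$, and $\Sq_{B/A}(\phi) = \phi \rt \phi$.

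\begin{lem} \label{lem:formal}
\mbox{}
\begin{enumerate}
\item The bifunctor $\rt$ is triangulated and $B$-linear in each argument, and there is a bifunctorial isomorphism $M \rt N \cong N \rt M$.
\item There is a morphism $(M \rt N) \lo_B X \to M \rt (N \lo_B X)$, functorial in $M$, $N$, $X$ and triangulated in $X$. It is an isomorphism if $X$ is perfect.
\item Assume $B$ is noetherian and $M \in \D^{\mathrm b}(B)$ has finite flat dimension over $A$. There is an integer $c$ such that $M \rt \D^{\geq j}(B) \subset \D^{\geq j-c}(B)$ for all $j$. For $X \in \D^-_{\mathrm f}(B)$ and $N \in \D^+(B)$ one has
\[ \RHom_B(X, M \rt N) \cong M \rt \RHom_B(X,N) . \]
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\tilde b \in \tilde B^0$ lifts $b \in B$, then both $\tilde b \otimes 1$ and $1 \otimes \tilde b$ act on $\RHom_E(B,-)$ as $b$. The symmetry comes from the automorphism of $E$ that exchanges the two factors; it commutes with $E \to B$.

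\medskip \noindent
(2) Let $X' := \tilde B \lo_A X \in \D(E)$. Then $B \lo_E X' \cong X$ and $(M \lo_A N) \lo_E X' \cong M \lo_A (N \lo_B X)$. The morphism we want is the evaluation $\RHom_E(B,Y) \lo_E X' \to \RHom_E(B, Y \lo_E X')$ for $Y := M \lo_A N$. It is an isomorphism for $X = B$, hence for all perfect $X$.

\medskip \noindent
(3) The first assertion holds because $\RHom_E(B,-)$ preserves $\D^{\geq j}$. With $X'$ and $Y$ as above, adjunction gives
\[ \RHom_B(X, M \rt N) \cong \RHom_E(B \lo_E X', Y) \cong \RHom_E \bigl( B, \RHom_E(X',Y) \bigr) . \]
The evaluation morphism $M \lo_A \RHom_B(X,N) \to \RHom_E(X',Y)$ in $\D(E)$ is an isomorphism by Lemma \ref{lem:eval}.
\end{proof}

The next two lemmas concern changes of the base ring.

\begin{lem} \label{lem:poly}
Let $Q$ be a localization of $A[t_1,\ldots,t_n]$, and let $Q \to B$ be an $A$-algebra homomorphism. There is a bifunctorial isomorphism
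\[ M \rt_{B/A} N \cong M[-n] \rt_{B/Q} N . \]
A complex $M \in \D^{\mathrm b}(B)$ has finite flat dimension over $A$ if and only if it has finite flat dimension over $Q$.
\end{lem}

\begin{proof}
Take $\tilde B$ to be K-flat over $Q$, hence over $A$, and let $E' := \tilde B \otimes_Q \tilde B$. The Koszul complex on the elements $t_i \otimes 1 - 1 \otimes t_i$ resolves $Q$ over $Q \otimes_A Q$, and therefore it resolves $E'$ over $E$. Its self-duality gives
\[ \RHom_E(E', M \lo_A N) \cong E' \lo_E (M \lo_A N)[-n] \cong (M \lo_Q N)[-n] . \]
Now apply $\RHom_{E'}(B,-)$ and use adjunction. The same Koszul complex computes $M \lo_Q X$ from $M \lo_A X$, for any $Q$-module $X$. Since also $Q$ is flat over $A$, the last assertion follows.
\end{proof}

\begin{lem} \label{lem:reduce}
Let $A \to B$ be a homomorphism of noetherian rings. Let $\bar A$ be a localization of a quotient ring of $A$, and assume $\bar A$ is regular of finite Krull dimension. Let $B \otimes_A \bar A \to \bar B$ be a surjection of rings, and put $F := B \lo_A \bar A$. For $M \in \D^{\mathrm b}(B)$ of finite flat dimension over $A$ define
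\[ \bar M := \RHom_F(\bar B, M \lo_A \bar A) \in \D^+(\bar B) . \]
\begin{enumerate}
\item The functor $M \mapsto \bar M$ commutes with localization at multiplicative subsets of $B$. If $M \in \Dbf(B)$ then $\bar M \in \D^+_{\mathrm f}(\bar B)$.
\item For a $\bar B$-module $X$ there is an isomorphism $M \rt_{B/A} X \cong \bar M \rt_{\bar B/\bar A} X$ in $\D(B)$, functorial in $M$ and $X$.
\end{enumerate}
\end{lem}

\begin{proof}
The DG algebra $F$ is noetherian, $\bar B$ is a cyclic $\H^0 F$-module, and $M' := M \lo_A \bar A$ is bounded. So (1) follows from Lemma \ref{lem:eval}.

For (2), note that $Y := M \lo_A X \cong M' \lo_{\bar A} X$ is a DG module over $B \lo_A \bar B \cong F \lo_{\bar A} \bar B$. The homomorphism from this DG algebra to $\bar B$ factors through $\bar B \lo_{\bar A} \bar B$. By adjunction,
\[ M \rt_{B/A} X \cong \RHom_{F \lo_{\bar A} \bar B}(\bar B, Y) \cong \RHom_{\bar B \lo_{\bar A} \bar B} \bigl( \bar B, \RHom_F(\bar B, Y) \bigr) . \]
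Since $X$ has finite flat dimension over $\bar A$, Lemma \ref{lem:eval} shows that $\bar M \lo_{\bar A} X \to \RHom_F(\bar B, Y)$ is an isomorphism.
\end{proof}

\section{Uniqueness of Rigid Complexes}

In this section $A$ is an arbitrary ring and $B$ is a noetherian $A$-algebra. We write $\otimes$ for $\lo_B$, and $\Hom$ for $\Hom_{\D(B)}$.

\begin{thm} \label{thm:unique}
Assume $\Spec B$ is connected, and let $(M,\rho)$ be a nonzero rigid complex over $B$ relative to $A$.
\begin{enumerate}
\item The canonical morphism $B \to \RHom_B(M,M)$ is an isomorphism.
\item One has $M \rt B \cong B$. If $k$ is the residue field of a maximal ideal of $B$, then $M \rt k \cong k$, and $\H^0(M \rt B) \to \H^0(M \rt k)$ is surjective.
\item If $(M',\rho')$ is another nonzero rigid complex, then there is exactly one nonzero rigid morphism $M \to M'$, and it is an isomorphism.
\end{enumerate}
\end{thm}

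The proof requires three lemmas. Put $L := M \rt B$. Lemma \ref{lem:formal}(2) provides morphisms
\[ \theta_{X,N} : (X \rt B) \otimes N \to X \rt N , \]
functorial in $X$ and $N$. We abbreviate $\theta_N := \theta_{M,N} : L \otimes N \to M \rt N$.

Fix a maximal ideal $\m$ in the support of $M$. Let $k := B/\m$, and let $\Kos$ be the Koszul complex on a finite set of generators of $\m$. Let $\T \subset \Dbf(B)$ be the subcategory of complexes with support in $\{\m\}$. It is generated by $k$ as a triangulated category, and it contains $\Kos \otimes N$ for all $N \in \Dbf(B)$. We shall use the following fact, proved by induction on the number of generators: if $\Kos \otimes Z = 0$, and each $\H^i Z$ is finitely generated or killed by a power of $\m$, then $Z_\m = 0$.

\begin{lem} \label{lem:residue}
$M \rt k \cong k$.
\end{lem}

\begin{proof}
Being a complex of $k$-modules, $\RHom_B(k,M)$ is isomorphic to $\bigoplus_i k^{\mu_i}[-i]$. The Bass numbers $\mu_i$ are finite, vanish for $i \ll 0$, and are not all zero. By rigidity and Lemma \ref{lem:formal}(3),
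\[ \RHom_B(k,M) \cong \RHom_B(k, M \rt M) \cong M \rt \bigl( \textstyle\bigoplus_i k^{\mu_i}[-i] \bigr) . \]
By the first assertion of Lemma \ref{lem:formal}(3), only finitely many summands contribute to each cohomology module. Each $\H^j(M \rt k)$ is a $k$-module, by $B$-linearity; let $\tau_j$ be its dimension. We obtain $\mu_n = \sum_i \mu_i \tau_{n-i}$ for all $n$.

Let $r$ be the least index with $\mu_r \neq 0$. Taking $n < r$ shows that $\tau_j = 0$ for $j < 0$. Taking $n = r$ then gives $\tau_0 = 1$. For $j > 0$ we have $\mu_{r+j} \geq \mu_{r+j} + \mu_r \tau_j$, so $\tau_j = 0$.
\end{proof}

\begin{lem} \label{lem:unit}
Let $N \in \Dbf(B)$, $Y \in \T$ and $X \in \D(B)$.
\begin{enumerate}
\item $M \rt Y \in \T$.
\item $\Kos \otimes \theta_N$ is an isomorphism, and $\Hom(\theta_N, Y)$ is bijective.
\item $\theta_Y$ is an isomorphism.
\item The map $\Hom(X,Y) \to \Hom(L \otimes X, L \otimes Y)$ is bijective.
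\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{lem:residue} and d\'evissage, the functor $M \rt -$ preserves $\T \cap \D^{\leq j}(B)$ for every $j$.

\medskip \noindent
(2) We have $\Kos \otimes L \cong M \rt \Kos \in \D^{\leq 0}(B)$, and $\Kos \otimes (M \rt N) \cong M \rt (\Kos \otimes N)$. So if $N \in \D^{\leq j}(B)$, then the source and the target of $\Kos \otimes \theta_N$ lie in $\D^{\leq j}(B)$. For arbitrary $N$ and $j$ there is a triangle $N' \to N \to N''$, with $N'$ perfect and $N'' \in \Dbf(B) \cap \D^{\leq j}(B)$. Since $\theta_{N'}$ is an isomorphism, $\H^i(\Kos \otimes \theta_N)$ is bijective for $i > j+1$. As $j$ is arbitrary, $\Kos \otimes \theta_N$ is an isomorphism.

Let $Z$ be the cone of $\theta_N$. Since $k$ is a direct summand of $k \otimes \Kos$, we get $k \otimes Z = 0$. Hence $\RHom_B(Z,k) = 0$, and so $\RHom_B(Z,Y) = 0$.

\medskip \noindent
(3) It suffices to treat $Y = k$. The cohomology of the cone of $\theta_k$ is killed by $\m^2$, so the cone vanishes by (2).

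\medskip \noindent
(4) We must show that $Y \to \RHom_B(L, L \otimes Y)$ is an isomorphism, and again we may take $Y = k$. The target is then $\RHom_k(L \otimes k, L \otimes k)$, and $L \otimes k \cong k$ by (3) and Lemma \ref{lem:residue}.
\end{proof}

\begin{lem} \label{lem:semidual}
The morphism $\chi : B \to \RHom_B(M,M)$ is an isomorphism at $\m$.
\end{lem}

\begin{proof}
Fix an integer $n$, and let $Y := M \otimes \Kos[n] \in \T$. Consider the maps
\[ \Hom(B, \Kos[n]) \xrightarrow{\ h\ } \Hom(M,Y) \xrightarrow{\ \alpha\ } \Hom(L, Y \rt B) , \]
where $h(q) := 1_M \otimes q$ and $\alpha(\phi) := \phi \rt 1_B$. By Lemma \ref{lem:formal}(1,2) there is an isomorphism $(M \otimes P) \rt B \cong L \otimes P$, functorial in the perfect complex $P$. It identifies $\alpha \circ h$ with $q \mapsto 1_L \otimes q$. So $\alpha \circ h$ is bijective, by Lemma \ref{lem:unit}(4).

We claim that $\alpha$ is injective. Suppose $\phi \rt 1_B = 0$. Functoriality of $\theta$ in its first index gives
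\[ (\phi \rt 1_M) \circ \theta_M = \theta_{Y,M} \circ \bigl( (\phi \rt 1_B) \otimes 1_M \bigr) = 0 . \]
The target $Y \rt M \cong M \rt Y$ belongs to $\T$, so $\phi \rt 1_M = 0$ by Lemma \ref{lem:unit}(2). By symmetry $1_M \rt \phi = 0$. Functoriality in the second index now gives
\[ \theta_Y \circ (1_L \otimes \phi) = (1_M \rt \phi) \circ \theta_M = 0 . \]
By Lemma \ref{lem:unit}(3,4) we conclude that $\phi = 0$.

Therefore $h$ is bijective. But $h = \H^n(\chi \otimes \Kos)$, and $n$ is arbitrary. So the cone of $\chi$ is killed by $\Kos \otimes -$. It has finitely generated cohomology modules, and hence it vanishes at $\m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
(1) By Lemma \ref{lem:semidual}, the support of $M$ contains $\Spec B_\m$ whenever it contains the maximal ideal $\m$. So this nonempty closed set is stable under generalization. It is therefore open, and equal to $\Spec B$. Thus the three lemmas apply to every maximal ideal, and (1) follows.

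\medskip \noindent
(2) Using (1), Lemma \ref{lem:formal}(3) and rigidity, we get
\[ L \cong M \rt \RHom_B(M,M) \cong \RHom_B(M, M \rt M) \cong \RHom_B(M,M) \cong B . \]
The isomorphisms $\theta_B$ and $\theta_k$ identify $M \rt B \to M \rt k$ with $L \to L \otimes k$.

\medskip \noindent
(3) Let $Z \in \D^+(B)$ be the cone of $\theta_{M'} : M' \cong L \otimes M' \to M \rt M'$. By (1) applied to $M'$, and by (2), we have
\[ \RHom_B(M',M') \cong B, \qquad \RHom_B(M', M \rt M') \cong M \rt B \cong B . \]
So $\RHom_B(M',Z)$ has finitely generated cohomology. By Lemma \ref{lem:unit}(2) it is killed by the Koszul complex of every maximal ideal, so it is zero.

This forces $Z = 0$, as in \cite[Lemma 1.13]{YZ1}. Indeed, otherwise let $\H^i Z$ be the lowest nonzero cohomology, $\q$ an associated prime of it, and $\H^j M'_\q$ the highest nonzero cohomology of $M'_\q$. Then
\[ \H^{i-j} \RHom_B(M',Z)_\q \cong \Hom_{B_\q}(\H^j M'_\q, \H^i Z_\q) \neq 0 . \]
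Thus $M' \cong M \rt M'$. Exchanging the roles of $M$ and $M'$ gives $M \cong M' \rt M$, so there is an isomorphism $\psi : M \iso M'$.

We finish with the computation of \cite{YZ1}. The module $\Hom(M,M')$ is free with basis $\psi$, and $\Sq_{B/A}(\psi) \circ \rho = u \cdot \rho' \circ \psi$ for a unit $u \in B$. Since $\Sq_{B/A}(b\psi) = b^2 \Sq_{B/A}(\psi)$, the morphism $b\psi$ is rigid exactly when $ub^2 = b$. This says that $ub$ is idempotent, so $b = 0$ or $b = u^{-1}$.
\end{proof}

\begin{cor} \label{cor:unique}
Let $A$ be a ring and $B$ a noetherian $A$-algebra. The support of a rigid complex over $B$ relative to $A$ is open and closed. Two rigid complexes with the same support are related by a unique rigid isomorphism. In particular, no rigid complex has a nontrivial rigid automorphism.
\end{cor}

\begin{proof}
Write $B = \prod B_i$ with each $\Spec B_i$ connected. Using the resolution $\prod \tilde B_i$, we see that $\Sq_{B/A}$ is the product of the functors $\Sq_{B_i/A}$. Apply the theorem to each factor.
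\end{proof}

\section{Rigidity and Flat Epimorphisms}

For the rest of the paper the base ring $A$ is noetherian.

Let $C$ be an essentially finite type $A$-algebra. Choose a surjection $Q \to C$, where $Q$ is a localization of $A[t_1,\ldots,t_n]$. The \emph{relative dualizing complex} is
\[ D_{C/A} := \RHom_Q(C,Q)[n] \in \D^+_{\mathrm f}(C) . \]
Up to isomorphism it is independent of $Q$ \cite[Theorem 1.1]{AILN}, and it commutes with localization of $C$.

If $C \to B$ is a flat epimorphism, then $B$ is noetherian, and $C_\p \to B_\q$ is bijective whenever $\q$ lies over $\p$; see \cite[Chapitre IV]{La}. When $C \to B$ is a localization, the next result is contained in \cite[Theorem 1]{AILN}.

\begin{prop} \label{prop:exist}
Let $C$ be a finitely generated $A$-algebra and $C \to B$ a flat epimorphism. Assume $B$ has finite flat dimension over $A$. Then $R := D_{C/A} \otimes_C B$ lies in $\Dbf(B)$, has support $\Spec B$, and has finite flat dimension over $A$. There is an isomorphism $R \rt N \cong N$, functorial in $N \in \D^{\mathrm b}(B)$. In particular $R$ has a rigidifying isomorphism.
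\end{prop}

\begin{proof}
Choose a surjection $P := A[t_1,\ldots,t_n] \to C$. By Lemma \ref{lem:poly}, $B$ has finite flat dimension over $P$, say $d$. Let $\q$ be a prime of $B$, lying over the prime $\p$ of $P$. Then $B_\q = C_\p$ has projective dimension at most $d$ over $P_\p$, and $R_\q \cong \RHom_{P_\p}(B_\q, P_\p)[n]$. So $R_\q$ is nonzero, and is represented by a complex of free $P_\p$-modules in degrees $-n, \ldots, d-n$. This proves the first assertions.

The DG algebra $F := C \lo_A B$ is noetherian, and $B$ is a cyclic $\H^0 F$-module. Since $B \lo_C B \cong B$, we have $(B \lo_A B) \lo_F B \cong B$. Hence $R \rt N \cong \RHom_F(B, R \lo_A N)$ by adjunction. Let
\[ Y := \RHom_{P \otimes_A B}(F, P[n] \otimes_A N) \cong \RHom_P(C, P[n] \otimes_A N) \in \D^+(F) . \]
The evaluation morphism $D_{C/A} \lo_A N \to Y$ becomes an isomorphism at each prime $\p$ as above, because $C_\p$ is perfect over $P_\p$. Therefore it induces an isomorphism $R \lo_A N \cong Y \lo_C B$. By Lemma \ref{lem:eval} and adjunction,
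\[ R \rt N \cong \RHom_F(B,Y) \lo_C B \cong \RHom_{P \otimes_A B}(B, P[n] \otimes_A N) \lo_C B . \]
Let $b_i \in B$ be the image of $t_i$. The Koszul complex on the elements $t_i - b_i$ identifies the right side with $N \lo_C B \cong N$.
\end{proof}

\begin{exa} \label{exa:dedekind}
Let $C$ be the coordinate ring of a complex elliptic curve with its origin removed. Choose an infinite set $S$ of closed points whose classes in $\opn{Pic} C$ are linearly independent. Let $B$ be the union of the coordinate rings of the affine curves $\Spec C - S_0$, for finite subsets $S_0 \subset S$. Then $C \to B$ is a flat epimorphism, so $B$ has a nonzero rigid complex relative to $\mathbb{C}$. The algebra $B$ is not finitely generated, and by the choice of $S$ all its units are units of $C$. So $B$ is not essentially of finite type over $\mathbb{C}$.
\end{exa}

\section{Rigidity and Field Extensions}

In this section we prove that a field extension which is not finitely generated has no nonzero rigid complex. The homological dimension of the diagonal of such an extension depends on its cardinality \cite{Os}. We do not need to compute it, since a doubling argument applies in all degrees at once. The ``closed sets'' below are borrowed from Hill's lemma on filtered modules.

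\begin{thm} \label{thm:fields}
Let $k \subset K$ be a field extension that is not finitely generated, and let $R := K \otimes_k K$. Then each $\Ext^i_R(K,R)$ is either zero or infinite dimensional over $K$.
\end{thm}

\begin{proof}
There are four steps.

\medskip \noindent
Step 1. Let $t_1,\ldots,t_n \in K$ be algebraically independent over $k$. The elements $t_j \otimes 1 - 1 \otimes t_j$ form a regular sequence in $R$, with quotient $R' := K \otimes_{k(t_1,\ldots,t_n)} K$. So $\Ext^i_R(K,R) \cong \Ext^{i-n}_{R'}(K,R')$. If the transcendence degree is infinite, then all these modules vanish. Otherwise we are reduced to the case of an infinite algebraic extension, which we now assume.

\medskip \noindent
Step 2. Choose an ordinal $\lambda$ and generators $a_\alpha$, $\alpha < \lambda$, of $K$ over $k$, such that $a_\alpha$ has degree $d_\alpha \geq 2$ over $k(a_\beta : \beta < \alpha)$. Note that $\lambda$ is infinite. Let $f_\alpha$ be the corresponding minimal polynomial. Choose a finite set $s(\alpha)$ of ordinals less than $\alpha$, such that $f_\alpha$ has coefficients in $k[a_\beta : \beta \in s(\alpha)]$. Enlarging these sets, we arrange that $n \in s(n+1)$ for all natural numbers $n$.

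Call a finite set $F \subset \lambda$ \emph{closed} if $s(\alpha) \subset F$ for all $\alpha \in F$. Finite unions of closed sets are closed. By transfinite induction every $\alpha$ lies in a closed set. So the closed sets form a directed set $\mathcal F$ with union $\lambda$.

Let $\mathcal N$ be the set of finitely supported families $\nu = (\nu_\alpha)$ with $0 \leq \nu_\alpha < d_\alpha$. The monomials $a^\nu$, $\nu \in \mathcal N$, are a $k$-basis of $K$. For $F \in \mathcal F$, those supported in $F$ are a basis of the field $K_F := k(a_\alpha : \alpha \in F)$.

View $R$ as a $K$-algebra through the second factor, and put $x_\alpha := a_\alpha \otimes 1$. Let $R_F := K_F \otimes_k K$, and let $J_F$ be the kernel of $R_F \to K$. It is generated by the elements $x_\alpha - a_\alpha$, $\alpha \in F$. The ring $R$ is free over $R_F$, with basis the monomials $x^\nu$ supported outside $F$.

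The algebra $R_F$ is a finite dimensional Frobenius $K$-algebra. Hence $R$ is an injective $R_F$-module, and the annihilator of $J_F$ in $R_F$ has dimension $1$. It follows that $\Ext^q_R(R/J_F R, R) \cong \Ext^q_{R_F}(K,R)$ is zero for $q > 0$. For $q = 0$ it is the annihilator $I_F$ of $J_F$ in $R$. Now $K = \varinjlim R/J_F R$, and there is a spectral sequence
\[ \varprojlim\nolimits^{p} \Ext^q_R(R/J_F R, R) \Rightarrow \Ext^{p+q}_R(K,R) \]
\cite[Th\'eor\`eme 4.2]{Je}. Therefore
\begin{equation} \label{eq:lim}
\Ext^i_R(K,R) \cong \varprojlim\nolimits^{i}_{F \in \mathcal F} I_F ,
\end{equation}
where the transition maps are the inclusions.

\medskip \noindent
Step 3. We find a basis of $R$ adapted to all the subspaces $I_F$. Write $f_\alpha(t) = \sum_j c_j t^j = (t - a_\alpha) g_\alpha(t)$ in $K[t]$, and let $\delta_\alpha := g_\alpha(x_\alpha) \in R$. Since $f_\alpha(a_\alpha) = 0$, we have
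\[ (x_\alpha - a_\alpha) \delta_\alpha = \textstyle\sum_j (1 \otimes c_j - c_j \otimes 1) x_\alpha^j . \]
If $F$ is closed with largest element $\alpha$, then $F' := F - \{\alpha\}$ is closed, and the right side lies in $J_{F'} R$. By induction, $\delta_F := \prod_{\alpha \in F} \delta_\alpha$ is annihilated by $J_F$.

Put $b_{\alpha,j} := x_\alpha^j$ for $j < d_\alpha - 1$, and $b_{\alpha, d_\alpha - 1} := \delta_\alpha$. Since $g_\alpha$ is monic of degree $d_\alpha - 1$, this is an invertible change of basis in each variable separately. So the products $b^\nu := \prod_\alpha b_{\alpha,\nu_\alpha}$ are a $K$-basis of $R$, and those supported outside $F$ are an $R_F$-basis. In particular $\delta_F \neq 0$, so it spans the annihilator of $J_F$ in $R_F$.

Let $c(\nu)$ be the largest closed subset of the finite set $\{ \alpha \mid \nu_\alpha = d_\alpha - 1 \}$. We have shown that
\[ I_F = \bigoplus\nolimits_{\nu \,:\, F \subset c(\nu)} K b^\nu . \]

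\medskip \noindent
Step 4. Every fiber of $c : \mathcal N \to \mathcal F$ is infinite. Indeed, given $F \in \mathcal F$, take any natural number $n$ with $n, n+1 \notin F$. Let $\nu_\alpha := d_\alpha - 1$ on $F \cup \{n+1\}$, and $\nu_\alpha := 0$ elsewhere. Since $n \in s(n+1)$, we get $c(\nu) = F$.

Consequently there is a bijection $\mathcal N \sqcup \mathcal N \to \mathcal N$ that commutes with $c$. It induces an isomorphism $\{I_F\} \oplus \{I_F\} \cong \{I_F\}$ of inverse systems of $K$-modules. By \eqref{eq:lim}, the $K$-module $\Ext^i_R(K,R)$ is isomorphic to the direct sum of two copies of itself.
\end{proof}

\section{Rigidity and Local Finiteness}

We denote by $k(\q)$ the residue field of a prime ideal $\q$.

\begin{thm} \label{thm:local}
Let $A \to B$ be a homomorphism of noetherian rings, with $\Spec B$ connected. Let $(M,\rho)$ be a nonzero rigid complex over $B$ relative to $A$, and let $\q$ be a prime of $B$.
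\begin{enumerate}
\item $B_\q$ is essentially of finite type over $A$, and $M_\q \cong D_{B_\q/A}$.
\item $B$ has finite flat dimension over $A$.
\item The map $\H^0(M \rt B) \to \H^0(M \rt k(\q))$ is nonzero.
\end{enumerate}
\end{thm}

We do not know in advance that a localization of $M$ is rigid. So the local statement is formulated in terms of properties that do localize.

\begin{lem} \label{lem:descent}
Let $B$ be a noetherian local $A$-algebra, with maximal ideal $\m$ and residue field $k$. Assume $k$ is a finitely generated extension of $k(\m \cap A)$. Let $M \in \Dbf(B)$ have finite flat dimension over $A$. Suppose that $M \rt k \cong k$, and that $\H^0(M \rt B) \to \H^0(M \rt k)$ is nonzero. Then $B$ is essentially of finite type and of finite flat dimension over $A$, and $M \cong D_{B/A}$.
\end{lem}

\begin{proof}
Step 1. Choose $b_1,\ldots,b_n \in B$ that include generators of $\m$, and whose residues generate the field $k$ over $k(\m \cap A)$. Let $Q$ be the localization of $A[t_1,\ldots,t_n]$ at the preimage of $\m$ under $t_i \mapsto b_i$. Then $Q$ has residue field $k$, its maximal ideal generates $\m$, and the map of completions $\hat Q \to \hat B$ is surjective. By Lemma \ref{lem:poly}, the complex $M' := M[-n]$ satisfies the hypotheses relative to $Q$. For the rest of this proof $\rt$ means $\rt_{B/Q}$.

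Let $\hat M := \hat B \otimes_B M'$. The cohomology of $M' \lo_Q k$ is bounded and of finite length over $B$. So the morphism
\[ M' \lo_Q k \to \hat M \lo_Q k \cong \hat M \lo_{\hat Q} k \]
is an isomorphism. This has two consequences. First, $M' \rt k \iso \hat M \rt k$. Second, $\hat M$ is perfect over $\hat Q$. Let
\[ G := \RHom_{\hat Q}(\hat M, \hat Q) \in \Dbf(\hat B) . \]

\medskip \noindent
Step 2. Put $B' := \hat Q \otimes_Q B$, and let $\pi : B' \to \hat B$ be the canonical surjection. For $N \in \D(B)$ write $N' := \hat Q \otimes_Q N \in \D(B')$. Since $\hat M$ is perfect over $\hat Q$, evaluation gives $\hat M \lo_Q N \cong \RHom_{\hat Q}(G,N')$ over the DG algebra $\hat B \lo_Q B \cong \hat B \lo_{\hat Q} B'$. By Hom-tensor adjunction we get isomorphisms
\begin{equation} \label{eq:completed}
\hat M \rt N \cong \RHom_{\hat B \lo_{\hat Q} B'} \bigl( \hat B, \RHom_{\hat Q}(G,N') \bigr) \cong \RHom_{B'}(G,N') ,
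\end{equation}
functorial in $N$. Here $B'$ acts on $G$ through $\pi$. This is a completed form of the reduction isomorphism of \cite{AILN}.

Take $N = k$. Then $N' = k \cong B' \lo_B k$, so $G \lo_{B'} k \cong G \lo_B k \cong G \lo_{\hat B} k$. Hence \eqref{eq:completed} reads $k \cong \RHom_k(G \lo_{\hat B} k, k)$. A minimal free resolution now shows that $G \cong \hat B$.

Next apply \eqref{eq:completed} to the homomorphism $B \to k$. The map $\H^0(M' \rt B) \to \H^0(\hat M \rt k)$ is nonzero, and it factors through $\H^0(\hat M \rt B)$. We deduce that
\[ \Hom_{B'}(\hat B, B') \to \Hom_{B'}(\hat B, k) \]
is nonzero. So there is an element $e \in B'$ that annihilates $\opn{Ker} \pi$, and such that $\pi(e)$ is a unit. After multiplying $e$ by a suitable element we can assume $\pi(e) = 1$. Then $e(1-e) = 0$, and $\pi$ restricts to an isomorphism $eB' \cong \hat B$.

\medskip \noindent
Step 3. Choose a finitely generated $Q$-subalgebra $B_0 \subset B$ with $e \in \hat Q \otimes_Q B_0$. Let $C \subset B$ be the localization of $B_0$ at $\m \cap B_0$, and let $C' := \hat Q \otimes_Q C \subset B'$. Since $\hat Q \to \hat B$ is surjective, we have $eC' = eB'$.

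The ring $eC'$ is a direct summand of $C'$, so it is flat over $C$. The homomorphism $C \to eC' \cong \hat B$ is local, hence faithfully flat. Its base change of the inclusion $C \to B$ is
\[ eC' \to eC' \otimes_C B = eB' , \]
which is bijective. Therefore $B = C$, and $B$ is essentially of finite type over $A$.

\medskip \noindent
Step 4. We can now choose the elements $b_i$ in Step 1 so that $Q \to B$ is surjective. Then $M'$ is perfect over $Q$, and $G$ is the completion of $\RHom_Q(M',Q) \in \Dbf(B)$. Since $G \cong \hat B$, this last complex is isomorphic to $B$. Hence $B$ is perfect over $Q$, and $M' \cong \RHom_Q(B,Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
(1) Let $\m$ be a maximal ideal containing $\q$. Put $k := B/\m$ and $k_0 := k(\m \cap A)$. We apply Lemma \ref{lem:reduce} with $\bar A := k_0$ and $\bar B := k$. Write $\bar M \cong \bigoplus_i k^{\nu_i}[-i]$, where the $\nu_i$ are finite and vanish for $i \ll 0$. Then
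\[ \H^j(M \rt k) \cong \bigoplus\nolimits_i \Ext^{j-i}_{k \otimes_{k_0} k}(k, k \otimes_{k_0} k)^{\nu_i} . \]
By Theorem \ref{thm:unique}(2) the left side has total dimension $1$. So one of the Ext modules has dimension $1$, and Theorem \ref{thm:fields} says that $k$ is finitely generated over $k_0$.

Lemma \ref{lem:reduce} also shows that $M \rt k \to M_\m \rt k$ is an isomorphism. For $N \in \D(B_\m)$, adjunction identifies $M_\m \rt_{B/A} N$ with $M_\m \rt_{B_\m/A} N$. The morphism $M \rt B \to M_\m \rt k$ factors through $M_\m \rt B_\m$, and it is nonzero on $\H^0$ by Theorem \ref{thm:unique}(2). Thus $B_\m$ and $M_\m$ satisfy the hypotheses of Lemma \ref{lem:descent}. This proves (1) for $\m$, and by localization for $\q$. It also shows that $B_\m$ has finite flat dimension over $A$.

\medskip \noindent
(2) We need a bound that is independent of $\m$. Write $M_\m \cong \RHom_Q(B_\m, Q)[n]$, with $B_\m$ perfect over $Q$. For any $A$-module $X$, evaluation and adjunction give
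\[ \RHom_{B_\m}(M_\m, M_\m \lo_A X) \cong \RHom_Q(M_\m, Q[n] \otimes_A X) \cong B_\m \lo_A X . \]
Choose $c$ and $d$ such that $M \in \D^{\leq d}(B)$, and $M \lo_A X \in \D^{\geq -c}(B)$ for all $X$. Then $B_\m \lo_A X$ has no cohomology below degree $-c-d$, for all $\m$ and $X$.

\medskip \noindent
(3) By Proposition \ref{prop:exist} there is an isomorphism $M_\m \rt N \cong N$, functorial in $N \in \D^{\mathrm b}(B_\m)$. Let $\delta$ be a generator of $\H^0(M \rt B) \cong B$. We saw that its image in $\H^0(M_\m \rt k)$ is nonzero. So its image in $\H^0(M_\m \rt B_\m) \cong B_\m$ is a unit, and its image in $\H^0(M_\m \rt k(\q)) \cong k(\q)$ is nonzero. The last map factors through $\H^0(M \rt k(\q))$.
\end{proof}

Part (2) of the theorem depends on the requirement, built into the definition of a rigid complex, that $M$ have finite flat dimension.

\begin{exa}
Let $A := \mathbb{Q}[x]/(x^2)$ and $B := \mathbb{Q}$. A semi-free resolution of $B$ is $A[y,z]$, where $y$ and $z$ have degrees $-1$ and $-2$, $\mathrm{d} y = x$ and $\mathrm{d} z = xy$. So $B \lo_A B \cong \mathbb{Q}[y,z]$, with zero differential. The exterior variable $y$ contributes $\mathbb{Q}[1]$ to $\Sq_{B/A} B$, and the polynomial variable $z$ contributes $\mathbb{Q}[-3]$. Thus $\Sq_{B/A} B \cong B[-2]$, and $M := B[2]$ satisfies $M \cong \Sq_{B/A} M$. Yet $B$ has infinite flat dimension over $A$, and $M \not\cong D_{B/A} \cong B$. We do not know whether Theorem \ref{thm0.1} extends to solutions of infinite flat dimension.
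\end{exa}

\section{Rigidity and Global Finiteness}

It remains to prove the implication (i) $\Rightarrow$ (ii) of Theorem \ref{thm0.3}. The only property of excellent rings that we need is this:
\begin{enumerate}
\item[($*$)] Every finitely generated $A$-algebra that is a domain becomes regular after inverting some nonzero element.
\end{enumerate}

\begin{thm} \label{thm:global}
Let $A$ be a noetherian ring of finite Krull dimension satisfying \textup{($*$)}, and let $B$ be a noetherian $A$-algebra with connected spectrum. If $B$ has a nonzero rigid complex $(M,\rho)$ relative to $A$, then there is a finitely generated subalgebra $C \subset B$ such that $C \to B$ is a flat epimorphism.
\end{thm}

Given a finitely generated subalgebra $C \subset B$, let $U_C$ be the set of primes $\q$ of $B$ for which $C_{\q \cap C} \to B_\q$ is bijective. Since $B$ need not be of finite type over $C$, generic flatness is not available. Rigidity supplies a substitute.

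\begin{lem} \label{lem:generic}
In the situation of the theorem, let $\q \in U_C$ and $\p := \q \cap C$. Then $B/\q$ becomes flat over $C/\p$ after inverting some nonzero element of $B/\q$.
\end{lem}

\begin{proof}
Step 1. Choose a surjection $A[t_1,\ldots,t_n] \to C$. By Lemma \ref{lem:poly}, the complex $M[-n]$ is rigid relative to $A[t_1,\ldots,t_n]$. So we may assume $A \to C$ is surjective.

Choose $0 \neq c \in C/\p$ such that $\bar A := (C/\p)[c^{-1}]$ is regular, and let $\bar B := (B/\q)[c^{-1}]$. These two domains have the same fraction field $K = k(\q)$, and $\bar B \otimes_{\bar A} K = K$. Let $\bar M \in \D^+_{\mathrm f}(\bar B)$ be the complex from Lemma \ref{lem:reduce}.

Take a prime $\rr$ of $B$ that lies in $\Spec \bar B$. By Theorem \ref{thm:local} there is a surjection $Q \to B_\rr$, where $Q$ is a localization of a polynomial $A$-algebra in $r$ variables. Moreover $B_\rr$ is perfect over $Q$, and $M_\rr \cong \RHom_Q(B_\rr, Q)[r]$. Put $\bar Q := Q \otimes_A \bar A$. Then $M_\rr \lo_A \bar A \cong \RHom_{\bar Q}(B_\rr \lo_A \bar A, \bar Q)[r]$, and by adjunction
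\[ \bar M_\rr \cong \RHom_{\bar Q}(\bar B_\rr, \bar Q)[r] . \]
The ring $\bar Q$ is regular, of dimension at most $\dim \bar A + r$. So $\H^i \bar M = 0$ for $i > \dim \bar A$, and $\bar M \in \Dbf(\bar B)$. For $\rr = \q$ we can take $r = 0$ and $Q = A_{\q \cap A}$, and this gives $\bar M_\q \cong K$. Hence there is a nonzero $s \in \bar B$ such that $\bar M \otimes_{\bar B} B_1 \cong B_1$, where $B_1 := \bar B[s^{-1}]$.

\medskip \noindent
Step 2. By Theorem \ref{thm:local}(3) and Lemma \ref{lem:reduce}(2), the map
\[ \H^0(\bar M \rt_{\bar B/\bar A} \bar B) \to \H^0(\bar M \rt_{\bar B/\bar A} K) \]
is nonzero. In other words, there is a morphism $\bar B \to \bar M \lo_{\bar A} \bar B$ in $\D(\bar B \lo_{\bar A} \bar B)$ that stays nonzero after applying $- \otimes_{\bar A} K$. Let $E_1 := B_1 \lo_{\bar A} B_1$. Inverting $s$ in both factors, we obtain a morphism $\epsilon : B_1 \to E_1$ in $\D(E_1)$ with the same property.

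The multiplication $\mu : E_1 \to B_1$ becomes an isomorphism over $K$. So $\mu \circ \epsilon$ is multiplication by a nonzero element of $B_1$. After inverting this element too, and rescaling $\epsilon$, we can assume $\mu \circ \epsilon$ is the identity. Let $e := \H^0(\epsilon)(1) \in B_1 \otimes_{\bar A} B_1$. Then $\mu(e) = 1$, and multiplication by $e$ on $E_1$ equals $\epsilon \circ \mu$.

\medskip \noindent
Step 3. Let $\rr$ be a prime of $B_1$ with residue field $l$, and let $l_0$ be the residue field of $\rr \cap \bar A$. Apply $- \lo_{B_1} l$ to $\epsilon \circ \mu$, along the second factor. We see that multiplication by $e$ on $B_1 \lo_{\bar A} l$ factors through $l$. So $e$ annihilates
\[ \Tor_1^{\bar A}(B_1, l) \cong \Tor_1^{\bar A}(B_1, l_0) \otimes_{l_0} l . \]
Tensor this module with $l$ over $B_1 \otimes_{\bar A} l$. Since $e$ maps to $1 \in l$, we get $\Tor_1^{\bar A}(B_1, l_0) \otimes_{B_1} l = 0$. By Nakayama's lemma and the local criterion for flatness \cite[Theorem 22.3]{Ma}, $B_1$ is flat over $\bar A$ at $\rr$.
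\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Step 1. We show that $U_C$ is open. It is stable under generalization. So by \cite[Theorem 24.2]{Ma} it suffices to show, for each $\q \in U_C$, that $U_C$ contains a nonempty open subset of $\Spec B/\q$.

Let $\p := \q \cap C$. The finitely generated $B$-modules
\[ \q/\p B, \qquad \Tor_1^C(C/\p, B), \qquad \opn{Ker}(B \to B_\q) \]
vanish at $\q$. By Lemma \ref{lem:generic}, there is a nonempty open set of primes $\rr \supset \q$ at which these three modules vanish and $B/\q$ is flat over $C/\p$. Take such a prime $\rr$, and put $C' := C_{\rr \cap C}$. By the local criterion for flatness, $C' \to B_\rr$ is faithfully flat. Also $B_\rr \subset B_\q = C_\p$.

Given $b \in B_\rr$, choose $u \in C - \p$ with $ub \in C'$. By faithful flatness $ub \in uB_\rr \cap C' = uC'$. Since $u$ is a unit in $B_\q$, it is not a zero divisor in $B_\rr$, and so $b \in C'$. Hence $\rr \in U_C$.

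\medskip \noindent
Step 2. By primary decomposition, there are only finitely many ideals of the form $\opn{Ker}(B \to B_\q)$. Consider only those finitely generated subalgebras $C$ that contain generators of the annihilators of these ideals, and generators of the minimal primes of $B$. For such $C$ the homomorphism $C_{\q \cap C} \to B_\q$ is injective for every $\q$. Therefore $U_C$ grows with $C$. By Theorem \ref{thm:local}(1), each prime lies in some $U_C$. Since $\Spec B$ is quasi-compact, there is a subalgebra $C$ with $U_C = \Spec B$. In particular $C \to B$ is flat.

\medskip \noindent
Step 3. Let $J$ be the kernel of $B \otimes_C B \to B$. By flatness, a minimal prime of $B \otimes_C B$ lies over a pair of minimal primes $\q_1, \q_2$ of $B$, and $\q_1 \cap C = \q_2 \cap C$. Since $C$ contains generators of both, $\q_1 = \q_2$. Because $k(\q_1) = k(\q_1 \cap C)$, there is only one prime over this pair, and it contains $J$.

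Hence every prime of $B \otimes_C B$ contains $J$, and so lies over a pair $(\q,\q)$. The local ring at such a prime is $B_\q \otimes_{C_{\q \cap C}} B_\q = B_\q$. Thus $J$ vanishes at every prime, and $C \to B$ is an epimorphism.
\end{proof}

\end{document}
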